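\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\CR}{\mathrm{cr}}
\newcommand{\eps}{\epsilon}

\title{Conserved quantities and invariant geometric structures\\ for cluster maps of arbitrary rank}
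\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the birational maps defined by arbitrary loops of cluster mutations. If the tropicalization of such a map has no nonzero periodic integer point, then every algebraic geometric structure preserved by the map is preserved by all Hamiltonian flows. In the symplectic case, the Galois groupoid is then the full symplectic pseudogroup, there is no invariant fibration or foliation, and no nonconstant analytic conserved quantity satisfies an algebraic differential equation. For quivers with a reddening sequence the criterion is sharp: either an iterate conserves a Laurent polynomial that is not a Casimir, or the conclusion above holds. The criterion is satisfied by every pseudo-Anosov mapping class acting on the $\PGL_m$-local systems of a punctured surface, for every $m\geq2$. The proof turns the Newton polytope of an invariant structure into a symmetric zero-sum game whose optimal strategies follow the tropical dynamics.
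\end{abstract}
\maketitle

\section{Introduction.}

This paper concerns the birational maps obtained by composing cluster mutations, in any number of variables. Fix an $n\times n$ integer matrix $B=(b_{ij})$, $n\geq2$, and a diagonal matrix $D=\mathrm{diag}(d_i)$ of positive integers such that $DB$ is skew-symmetric. We always assume that $B$ is \emph{connected}: the graph with an edge $ij$ whenever $b_{ij}\neq0$ is connected. Write $[b]_+=\max(b,0)$. The mutation $\mu_k$ of \cite{FZ} replaces $B$ and $y=(y_1,\dots,y_n)$ by
\begin{equation}\label{eq:mut}
b'_{ij}=\begin{cases}-b_{ij},& k\in\{i,j\},\\ b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+,&\text{otherwise,}\end{cases}
\qquad
y'_j=\begin{cases}y_k^{-1},&j=k,\\ y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}},&j\neq k.\end{cases}
\end{equation}
A \emph{cluster map} $\phi$ is a composition of mutations and a permutation of the indices that returns $B$ to itself. It is a birational self-map of $T=(\C^*)^n$ preserving the Poisson bracket
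\[
\{y_i,y_j\}=d_ib_{ij}\,y_iy_j .
\]
The symplectic leaves are the cosets of a subtorus $T_0\subset T$. A function that is constant on leaves is a \emph{Casimir}. If $\det B\neq0$, then $T$ is symplectic and the Casimirs are the constants. In that case the exchange relations for cluster variables define a second map, isogenous to $\phi$, to which our results also apply (Remark \ref{rem:x}).

For $B=\left(\begin{smallmatrix}0&-p\\q&0\end{smallmatrix}\right)$ this second map is the planar map $\mu_{p,q}$ studied by Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR}. Answering a question from \cite{MO,CL}, they proved that for $p,q\geq1$ and $pq>4$ it has no invariant fibration, and so no rational conserved quantity. They also discuss how to exclude more general kinds of conserved quantity \cite[\S1.5]{GKQR}. One of their proofs uses the dynamical degree and the other a superattracting fixed point. Both are special to surfaces: the product of two maps $\mu_{p,q}$ has dynamical degree greater than one, a superattracting point, and an invariant fibration.

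Our aim is to decide, in every rank, when a cluster map preserves anything beyond its Poisson bracket.

\subsection{Ruling out invariant geometric structures.}
Let $G_r$ be the algebraic group of $r$-jets of biholomorphisms of $(\C^n,0)$, and let $Q$ be an affine variety with an algebraic action of $G_r$. Near each $y\in T$ we use the logarithmic coordinates $u\mapsto(y_1e^{u_1},\dots,y_ne^{u_n})$. A local biholomorphism $\psi$ of $T$ then has a jet $j^r_y\psi\in G_r$, and it acts on $T\times Q$ by $(y,\zeta)\mapsto(\psi(y),j^r_y\psi\cdot\zeta)$.

\begin{defi}
A \emph{geometric structure} is a closed subvariety $Z\subset T\times Q$ all of whose components dominate $T$. It is \emph{invariant} if the birational map of $T\times Q$ induced by $\phi$ takes $Z$ onto itself. The map $\phi$ is \emph{maximal} if, for all $r$ and $Q$, every invariant geometric structure is preserved by the flow of every local holomorphic Hamiltonian.
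\end{defi}

Rational functions, tensor fields, fibrations, foliations, webs and connections all define geometric structures. In the language of Malgrange \cite{Mal}, maximality says that the Galois groupoid of $\phi$ contains all Hamiltonian flows. When $\det B\neq0$, that groupoid is then the whole symplectic pseudogroup. The Galois groupoid is the Zariski closure of the Taylor expansions of the iterates \cite{CD}. So in this case the only algebraic differential equations shared by all the iterates are those which express that they are symplectic.

Replacing products by sums and sums by maxima in \eqref{eq:mut} gives a piecewise linear homeomorphism $\phi^{\trop}$ of $\R^n$ that preserves $\Z^n$. We call $\phi$ \emph{aperiodic} if $\phi^\trop$ has no periodic point in $\Z^n\setminus\{0\}$.

\begin{theoreml}\label{thm:A}
Every aperiodic cluster map is maximal.
\end{theoreml}

There is no assumption on the rank of $B$, on its mutation class, or on the sequence of mutations.

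\subsection{Results when $B$ has a reddening sequence.}
A reddening sequence exists, for example, for every acyclic matrix, and for most of the cluster algebras coming from Lie theory and Teichm\"uller theory; see the list in \cite[\S1.2]{Qin}. For such matrices, conserved quantities are the only obstruction to maximality.

\begin{theoreml}\label{thm:B}
Suppose that $B$ has a reddening sequence and is either skew-symmetric or invertible. For a cluster map $\phi$ the following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ is aperiodic;
\item[(ii)] $\phi$ is maximal;
\item[(iii)] every rational function conserved by an iterate of $\phi$ is a Casimir.
\end{itemize}
If they fail, some iterate conserves a Laurent polynomial that is not a Casimir.
\end{theoreml}

\subsection{Transcendence and independence.}
Maximality restricts analytic objects as well as rational ones.

\begin{theoreml}\label{thm:C}
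Let $\phi$ be a maximal cluster map.
\begin{itemize}
\item[(i)] Every nonzero invariant rational distribution contains the tangent spaces of the leaves. In particular, an invariant fibration with positive-dimensional fibers is constant on leaves. If $\det B\neq0$, there is no nontrivial invariant fibration or foliation.
\item[(ii)] Let $f$ be holomorphic on a connected open set $U\subset T$, and suppose that $f\circ\phi=f$ on a nonempty open subset of $U\cap\phi^{-1}(U)$. If $f$ is not locally constant on leaves, then $f$ and its partial derivatives of all orders are algebraically independent over $\C(y_1,\dots,y_n)$.
\item[(iii)] Suppose $\det B\neq0$. Let $z\mapsto y(z)\in T$ be holomorphic on a domain in $\C$, with $y(z+1)=\phi(y(z))$ on a nonempty open set. If $y_1(z),\dots,y_n(z)$ are algebraically independent over $\C$, then so are all the derivatives $y_i^{(j)}(z)$, $j\geq0$.
\end{itemize}
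\end{theoreml}

Part (ii) excludes, for instance, every conserved quantity built from algebraic functions, exponentials, logarithms and elliptic functions. Analytic conserved quantities do exist (Remark \ref{rem:exist}).

The next statement is analogous to the theorem of Medvedev and Scanlon \cite{MS} on polynomials in one variable. It says that all algebraic relations among generic orbits come from relations between pairs of orbits.

\begin{theoreml}\label{thm:D}
Let $\phi$ be a maximal cluster map with $\det B\neq0$.
\begin{itemize}
\item[(i)] Let $\psi$ be a dominant rational self-map of an irreducible variety $Y$. If an irreducible subvariety $Z\subsetneq Y\times T$ dominates both factors and is invariant under $\psi\times\phi$, then $Z\to Y$ is generically finite.
\item[(ii)] If an irreducible subvariety $Z\subset T^N$, $N\geq2$, is invariant under $\phi\times\dots\times\phi$ and dominates the product of each pair of factors, then $Z=T^N$.
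\end{itemize}
\end{theoreml}

\subsection{Results for mapping classes.}
The maps $\mu_{p,q}$ with $p,q\geq 1$ and $pq>4$ are aperiodic (Proposition \ref{prop:cox}), so the results above contain and strengthen \cite[Theorem B]{GKQR}. Our main application is to character varieties.

Let $\Sigma$ be an oriented surface of genus $g$ with $s\geq1$ punctures, where $3g-3+s\geq1$. Fock and Goncharov \cite{FG} construct cluster coordinates on the moduli space $\mathcal X_m(\Sigma)$ of framed $\PGL_m(\C)$-local systems, in which mapping classes act by cluster maps. Forgetting the framing is a generically finite equivariant map to the character variety.

\begin{theoreml}\label{thm:E}
For every $m\geq2$, every pseudo-Anosov mapping class of $\Sigma$ acts on $\mathcal X_m(\Sigma)$ by an aperiodic cluster map. This map is therefore maximal. In particular, all its rational conserved quantities are Casimirs.
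\end{theoreml}

The hypothesis is necessary. If a mapping class is not pseudo-Anosov, then a power of it conserves the trace functions of an essential curve.

\subsection{Further discussion.}
In dimension two, birational maps with an invariant foliation were classified by Cantat and Favre \cite{CF}. Cantat and Loray \cite{CLo} excluded invariant foliations and affine structures for the whole mapping class group of the four-punctured sphere, on all relative $\mathrm{SL}_2$ character varieties but the Cayley cubic. Casale and Davy \cite{CD} computed Galois groupoids of discrete Painlev\'e equations. The relation between integrability of symplectic maps and Galois groupoids is developed in \cite{CR}.

In higher rank, tropical dynamics was used to study degree growth of cluster maps in \cite{FH,IK}, and to define a Nielsen--Thurston classification in \cite{Ish}. For $\mathrm{SL}_2$, the basis of \cite{CM} shows that a pseudo-Anosov class conserves no polynomial on the character variety of a closed surface. Rational functions are more delicate: Saadi \cite{Saa} found pseudo-Anosov classes of the closed surface of genus two that conserve one.

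Several ingredients of our proof have precedents. Lemma \ref{lem:div} is a form of a basic fact about cluster varieties; compare \cite[\S3]{GHK} and \cite{BFZ}. Mutation of Newton polytopes appears in \cite{ACGK}. The condition that defines the set $K_t$ in Section \ref{sec:trop} is modelled on the vanishing of Cao's $F$-invariant \cite{Cao}. The use of cross-ratios as a measure on geodesics follows \cite{MZ,BIPP}. The step we believe to be new is the use of a matrix game to extract a periodic tropical point from an arbitrary invariant structure.

Two questions are left open. We do not decide maximality when there is a periodic tropical point but no reddening sequence. Also, when $\det B=0$ we treat the map on all of $T$, and not its restriction to each single leaf. The Cayley cubic shows that individual leaves can be exceptional.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation and identifies the group generated by the jets of mutations. Section \ref{sec:div} follows orders of vanishing and degrees through a mutation. Section \ref{sec:trop} is the core of the paper and proves Theorem \ref{thm:A}. Section \ref{sec:theta} proves Theorem \ref{thm:B}, and Section \ref{sec:cons} proves Theorems \ref{thm:C} and \ref{thm:D}. In Section \ref{sec:ex} we verify aperiodicity in examples and prove Theorem \ref{thm:E}.

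\section{Preliminaries}\label{sec:prelim}

\subsection{Seeds.}
A \emph{seed} $t$ is obtained from the initial seed $t_0$ by a sequence of mutations. It has a matrix $B_t$ and a torus $T_t$ with coordinates $y_t$. All the tori have the same function field $\cK$, and all the matrices are connected. Some iterate of a cluster map involves no permutation. For such a map $\phi$ there is a seed $t_1$ with $B_{t_1}=B$ and $y_{t_1}=y\circ\phi$.

When one mutation $t'=\mu_kt$ is under discussion, we write $(B,y)$ and $(B',y')$ for the two seeds. We put $\Omega=DB$ and let $\beta_k=(b_{kj})_j$ be the $k$-th row of $B$. The real span of the rows is
\[
V=\Omega\R^n=(\ker B)^\perp ,
\]
and $V\otimes\C$ is the Lie algebra of $T_0$. For $\eps=\pm1$, let $M_\eps$ be the linear involution with $(M_\eps w)_k=-w_k$ and $(M_\eps w)_j=w_j+[\eps b_{kj}]_+w_k$ for $j\neq k$. The following identities hold for either sign, and follow directly from \eqref{eq:mut}:
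\begin{gather}
y_j'=y_j\,y_k^{[\eps b_{kj}]_+}(1+y_k^\eps)^{-b_{kj}}\qquad(j\neq k),\label{eq:sign}\\
\mu_k^\trop(w)=M_\eps w-[\eps w_k]_+\beta_k,\qquad M_\eps\beta_k=\beta_k,\qquad \Omega'=M_\eps\Omega M_\eps^{\mathsf T}.\label{eq:trop}
\end{gather}
In particular $\mu_k^\trop(V)=V'$. A mutation takes leaves to leaves, and Casimir monomials $y^\kappa$, $B\kappa=0$, to Casimir monomials. It preserves $\bigwedge_i d\log y_i$ up to sign. It is an isomorphism off the hypersurfaces
\[
\Gamma_k=\{1+y_k=0\}
\]
of the two tori. Mutating twice in the same direction gives the identity.

\begin{lemma}\label{lem:irr}
Let $L$ be a nonzero subspace of $\R^n$ or $\C^n$ that contains $\beta_k$ whenever it contains a vector $w$ with $w_k\neq0$. Then $L\supset V$.
\end{lemma}

\begin{proof}
$L$ contains some $\beta_k$. If it contains $\beta_k$ and $b_{kj}\neq0$, then it contains $\beta_j$. Now use connectedness.
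\end{proof}

\subsection{Jets of mutations.}
In logarithmic coordinates at $y$ and $y'$, the mutation $\mu_k$ is $u\mapsto M_{+}\gamma_{k,s}(u)$, where
\begin{equation}\label{eq:jet}
\gamma_{k,s}(u)=u-p_s(u_k)\beta_k,\qquad p_s(x)=\log\bigl(1+s(e^x-1)\bigr),\qquad s=\frac{y_k}{1+y_k}.
\end{equation}
For $j\geq1$, the coefficient of $x^j$ in $p_s$ is a polynomial in $s$ of degree exactly $j$ that vanishes at $s=0$. Since $b_{kk}=0$, the inverse of $\gamma_{k,s}$ is $u\mapsto u+p_s(u_k)\beta_k$. Thus $s\mapsto\gamma_{k,s}$ is a morphism $\C\to G_r$ with $\gamma_{k,0}=\mathrm{id}$.

Let $\cO$ be the local ring of $(\C^n,0)$ and $\fm$ its maximal ideal. The bracket is $\{u_i,u_j\}=d_ib_{ij}$, and $X_h=\{h,\cdot\}$ is the Hamiltonian vector field of $h$. Let $H_r\subset G_r$ be the smallest closed subgroup containing the flows of the $X_h$ with $h\in\fm^2$. It is connected.

\begin{lemma}\label{lem:ham}
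A geometric structure is preserved by all local Hamiltonian flows if and only if it is preserved by $T_0\times H_r$, where $T_0$ translates $T$ and $H_r$ acts on $Q$.
\end{lemma}

\begin{proof}
Hamiltonians that are linear in $u$ generate $T_0$, and those in $\fm^2$ generate $H_r$. Conversely, any Hamiltonian flow moves a point inside its leaf. In logarithmic coordinates centered at the moving point, the flow is generated by time-dependent Hamiltonians in $\fm^2$. Its jet therefore stays in $H_r$.
\end{proof}

\begin{lemma}\label{lem:gen}
A closed subgroup of $G_r$ that contains $\gamma_{k,s}$ for all $k$ and $s$ contains $H_r$.
\end{lemma}

\begin{proof}
The jets $u\mapsto u+p(u_k)\beta_k$, with $p\in x\C[x]/(x^{r+1})$, form a vector group, whose closed subgroups are linear subspaces. The $p_s$ span this group, because their coefficients have distinct degrees in $s$. As $X_{u_k}=d_k\beta_k$, the given subgroup contains the flow of $u_k^j$ for every $j\geq2$.

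Let $\mathfrak a$ be the set of polynomials $h\in\fm^2$ such that $X_h$ belongs to the Lie algebra of the subgroup. It is a Lie algebra containing all these $u_k^j$. Fix $j\geq2$, and let $\Lambda$ be the set of linear forms $\ell$ with $\ell^j\in\mathfrak a$. This is a Zariski closed cone. It is preserved by the flow of $u_k^2$, that is, by the maps $\ell\mapsto\ell+c\{u_k,\ell\}u_k$ with $c\in\C$.

Number the indices so that each one after the first is adjacent to an earlier one. If $\Lambda$ contains the span of $u_1,\dots,u_i$, then $\{u_{i+1},\ell\}\neq0$ for general $\ell$ in that span. Hence $\Lambda$ contains the span of $u_1,\dots,u_{i+1}$. By induction $\Lambda$ contains every linear form. Powers of linear forms span the homogeneous polynomials, so $\mathfrak a$ contains every polynomial in $\fm^2$.
\end{proof}

\begin{rem}\label{rem:x}
Suppose $\det B\neq0$. The isogeny $\pi:x\mapsto(\prod_ix_i^{b_{ij}})_j$ semiconjugates the map on cluster variables to $\phi$ \cite[Prop.~3.9]{FZ}. Pull back the bracket and the logarithmic coordinates by $\pi$. If $Z$ is an invariant structure upstairs, then $\pi(Z)$ is invariant under $\phi$, and $Z$ is a union of components of $\pi^{-1}\pi(Z)$. The groups in Lemma \ref{lem:ham} are connected, so the map on cluster variables is maximal whenever $\phi$ is. The proofs of Theorems \ref{thm:C} and \ref{thm:D} apply to it without change.
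\end{rem}

\section{Exceptional divisors and degrees}\label{sec:div}

Fix a finite-dimensional algebraic representation $W$ of $G_r$. A rational section $\tau$ of $T\times W$ has an expression $\tau^t\in W\otimes\cK$ in the logarithmic coordinates of each seed. By \eqref{eq:jet},
\begin{equation}\label{eq:trans}
\tau^{t'}=M_+\gamma_{k,s}\cdot\tau^t\qquad\text{for }t'=\mu_kt.
\end{equation}
The order of $\tau^t\neq0$ along a prime divisor of $T_t$ is the least order of its coordinates.

\subsection{Orders along exceptional divisors.}
Let $E_j=E_{j,t}$ be the hypersurface $\Gamma_j$ in the torus $T_{\mu_jt}$. Define
\[
a_j(\tau,t)=\ord_{E_j}\tau^{\mu_jt}.
\]
From \eqref{eq:mut} we have $\ord_{E_j}(1+y_j)=1$ and $\ord_{E_j}y_i=b_{ji}$ for all $i$. The vector $a=(a_j)_j$ therefore satisfies
\begin{equation}\label{eq:amon}
a(y^m\tau,t)=a(\tau,t)+Bm .
\end{equation}

\begin{lemma}\label{lem:div}
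If $t'=\mu_kt$ and $j\neq k$, then $a_j(\tau,t')=a_j(\tau,t)$ for every nonzero rational section $\tau$.
\end{lemma}

\begin{proof}
We show that $T_{\mu_jt}\dashrightarrow T_{\mu_jt'}$ is a local isomorphism at the generic point of $E_{j,t}$ and takes $E_{j,t}$ to $E_{j,t'}$. Its jet then acts on $W$ by a matrix that is regular and invertible at that point, which proves the lemma.

Write $E=E_{j,t}$, and let $\tilde y$ be the coordinates of $\mu_jt$. Choose $\eps$ with $\eps b_{jk}\geq0$, so that $\ord_Ey_k^\eps=|b_{jk}|$. The function $1+y_k^\eps$ is a unit at $E$. This is clear if $b_{jk}\neq0$, and otherwise $y_k=\tilde y_k$ is not constant on $E$. By \eqref{eq:sign} and \eqref{eq:mut},
\[
\ord_Ey_k'=-b_{jk}=b'_{jk},\qquad \ord_Ey_i'=b_{ji}+[\eps b_{ki}]_+b_{jk}=b'_{ji}\quad(i\neq k).
\]
Moreover $y_j'=y_j(1+y_k^\eps)^{-b_{kj}}$. So the restriction of $(1+y_j')/(1+y_j)$ to $E$ equals $1$ if $|b_{jk}|\neq1$, and equals $1\pm b_{kj}\tilde y_k^{\,\eps}$ if $|b_{jk}|=1$. In both cases $\ord_E(1+y_j')=1$.

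It follows from \eqref{eq:mut} that all the coordinates of $\mu_jt'$ are units at $E$, and that the $j$-th one equals $-1$ on $E$. The map is thus regular at the generic point of $E$ and sends it into $E_{j,t'}$. It preserves the logarithmic volume form up to sign, so it is \'etale there. A birational \'etale map is a local isomorphism.
\end{proof}

\subsection{Degrees.}
For $w\in\R^n$ and a Laurent polynomial $f$ in $y_t$, let $\deg^t_wf$ be the maximum of $\langle m,w\rangle$ over the exponents $m$ of $f$. The function $-\deg_w^t$ extends to a valuation of $\cK$. For a vector, take the largest degree of a coordinate.

\begin{lemma}\label{lem:deg}
If $t'=\mu_kt$ and $w'=\mu_k^\trop(w)$, then $\deg^{t'}_{w'}\tau^{t'}=\deg^t_w\tau^t$.
\end{lemma}

\begin{proof}
By \eqref{eq:mut}, $\deg_w^ty'^m=\langle m,w'\rangle$. If the coordinates of $w$ are rationally independent, these numbers are distinct for distinct $m$. Then $\deg^t_w=\deg^{t'}_{w'}$ on Laurent polynomials in $y'$, and hence on $\cK$. By continuity this holds for all $w$. The matrix in \eqref{eq:trans} and its inverse have entries in $\C[s]$, and $\deg_w^ts\leq0$. So that matrix does not change degrees.
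\end{proof}

\section{Tropicalization of an invariant structure}\label{sec:trop}

\subsection{A set of tropical points.}
Let $\cL$ be a one-dimensional $\cK$-subspace of the rational sections of $T\times W$. A generator $\tau$ of $\cL$ is \emph{primitive at $t$} if the coordinates of $\tau^t$ are Laurent polynomials in $y_t$ with no common factor. It is unique up to a factor $cy^{m_0}$. Let $P\subset\R^n$ be the convex hull of the exponents of $\tau^t$, and put
\[
h(w)=\deg_w^t\tau^t=\max_{m\in P}\langle m,w\rangle,\qquad a=a(\tau,t).
\]
For $m\in\R^n$ define
\[
v(m)=Da-\Omega m,\qquad \chi_m(w)=h(w)-\langle m,w\rangle .
\]
The function $\chi_m$ is convex and positively homogeneous. It has a minimum exactly when $m\in P$, and the minimum is then $0$. Set
\[
K_t=\{\,v(m)\ :\ \chi_m\text{ attains its minimum at the point }v(m)\,\}.
\]
This set is bounded, since it lies in $v(P)$. By \eqref{eq:amon}, multiplying $\tau$ by $cy^{m_0}$ and replacing $m$ by $m+m_0$ changes neither $v(m)$ nor $\chi_m$. So $K_t$ depends only on $\cL$ and $t$.

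\begin{lemma}\label{lem:mut}
Let $\tau$ be primitive at $t$, let $t'=\mu_kt$, and let $\eps=\pm1$. Then $\tau'=(1+y_k^\eps)^{-a_k}\tau$ is primitive at $t'$. Denote its data by primes, and put $m'=M_\eps^{\mathsf T}m$. Then
\begin{equation}\label{eq:key}
v'(m')=M_\eps v(m),\qquad \chi'_{m'}\bigl(\mu_k^\trop(w)\bigr)=\chi_m(w)-d_k^{-1}\,v(m)_k\,[\eps w_k]_+ .
\end{equation}
\end{lemma}

\begin{proof}
The two tori are isomorphic off $\Gamma_k$, and $\tau'$ has order zero along $\Gamma_k\subset T_{t'}$ by the definition of $a_k$. So $\tau'$ is primitive at $t'$.

The number $a_k'$ is the order of $\tau'$ along $\Gamma_k\subset T_t$, which is $-a_k$. For $j\neq k$, Lemma \ref{lem:div} gives
\[
a_j'=a_j-a_k\ord_{E_j}(1+y_k^\eps)=a_j+a_k[-\eps b_{jk}]_+ .
\]
Since $d_j[-\eps b_{jk}]_+=d_k[\eps b_{kj}]_+$, this says that $Da'=M_\eps Da$. By \eqref{eq:trop} we also have $\Omega'm'=M_\eps\Omega m$. This proves the first formula.

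By Lemma \ref{lem:deg} and \eqref{eq:trop},
\[
h'(\mu_k^\trop(w))=h(w)-a_k[\eps w_k]_+,\qquad \langle m',\mu_k^\trop(w)\rangle=\langle m,w\rangle-(Bm)_k[\eps w_k]_+ .
\]
Subtracting gives the second formula.
\end{proof}

\begin{propo}\label{prop:cov}
If $t'=\mu_kt$, then $\mu_k^\trop(K_t)=K_{t'}$.
\end{propo}

\begin{proof}
Suppose that $\chi_m$ attains its minimum at $v=v(m)$. Choose $\eps$ with $\eps v_k\leq0$. Then $\mu_k^\trop(v)=M_\eps v=v'(m')$. The last term of \eqref{eq:key} vanishes for $w$ near $v$: either $v_k=0$, or $\eps w_k<0$ there. Since $\mu_k^\trop$ is a homeomorphism, $\chi'_{m'}$ has a local minimum at $v'(m')$. By convexity this is a global minimum. Thus $\mu_k^\trop(K_t)\subset K_{t'}$. Exchanging $t$ and $t'$ gives equality.
\end{proof}

\subsection{The game.}
We use Tucker's strengthening of the minimax theorem for symmetric games \cite{Tuc}: \emph{for a real skew-symmetric matrix $A$ there is a vector $x\geq0$ with $Ax\leq0$ such that every coordinate of $x-Ax$ is positive.} These conditions are linear, so $x$ can be taken rational if $A$ is rational.

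\begin{propo}\label{prop:game}
There is a rational point $m\in P$ with $v(m)\in K_t$, such that either $v(m)\neq0$ or $m$ lies in the relative interior of $P$.
\end{propo}

\begin{proof}
Let $m_1,\dots,m_p$ be the vertices of $P$. The integer matrix
\[
A_{il}=\langle m_i-m_l,Da\rangle-\langle m_i,\Omega m_l\rangle
\]
is skew-symmetric. Take a rational $x$ as in Tucker's theorem. It is nonzero, so we may assume $\sum x_l=1$. Put $m=\sum x_lm_l$. Since $\langle m,\Omega m\rangle=0$,
\[
(Ax)_i=\langle m_i-m,v(m)\rangle .
\]
The inequality $Ax\leq0$ therefore says that $\chi_m(v(m))=0$, so $v(m)\in K_t$. If $v(m)=0$, then $Ax=0$, and all the $x_l$ are positive.
\end{proof}

\subsection{Invariant lines.}
We view $\cL$ as a rational map $y\mapsto\cL(y)$ from $T$ to the projective space of $W$.

\begin{propo}\label{prop:line}
Suppose that $\phi$ is aperiodic and that $\cL$ is invariant under $\phi$. Then $\cL(y)$ is constant along leaves, and for general $y$ it is fixed by $H_r$.
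\end{propo}

\begin{proof}
Iterates of $\phi$ are aperiodic, so we may assume that $y\circ\phi=y_{t_1}$ for a seed $t_1$ with matrix $B$. Invariance means that $\cL$ has the same expression at $t_1$, in the variables $y_{t_1}$, as it has at $t_0$. All the data attached to these two seeds are then equal.

\textbf{Step 1: the polytope has a center.} By Proposition \ref{prop:cov}, the bounded set $K_{t_0}$ is invariant under $\phi^\trop$. A positive multiple of a rational point of $K_{t_0}$ is an integer point with bounded orbit. Such a point is periodic, hence zero. By Proposition \ref{prop:cov} again, $0$ is the only rational point of $K_t$, for every seed $t$. By Proposition \ref{prop:game}, for every $t$ there is a point $m_t$ in the relative interior of the polytope $P_t$ with $v(m_t)=0$.

\textbf{Step 2: an invariant function.} Let $\eta_t$ be the restriction of $\chi_m$ to $V_t$, where $m$ is any point with $v(m)=0$. Two such points differ by an element of $\ker B_t=V_t^\perp$, so $\eta_t$ depends only on $\cL$ and $t$. By \eqref{eq:key},
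\begin{equation}\label{eq:eta}
\eta_{t'}\circ\mu_k^\trop=\eta_t\qquad\text{for }t'=\mu_kt.
\end{equation}
In particular $\eta_{t_0}$ is invariant under $\phi^\trop$. Taking $m=m_t$ shows that $\eta_t\geq0$ and that its zero set is the linear subspace
\[
L_t=V_t\cap(P_t-m_t)^\perp .
\]

\textbf{Step 3: $L_t=V_t$.} If $L_{t_0}=0$, then $\eta_{t_0}$ is proper on $V$. Every orbit of $\phi^\trop$ in $V$ is then bounded, and $\beta_1$ is a nonzero periodic integer point. This is excluded, so $L_{t_0}\neq0$.

Suppose $w\in L_{t_0}$ and $w_k\neq0$, and put $t'=\mu_kt_0$. By \eqref{eq:eta}, $\mu_k^\trop$ maps $L_{t_0}$ onto the linear space $L_{t'}$. So $L_{t'}$ contains
\[
\mu_k^\trop(w)+\mu_k^\trop(-w)=-|w_k|\beta_k .
\]
Since $\mu_k^\trop(\beta_k)=\beta_k$, we get $\beta_k\in L_{t_0}$. Lemma \ref{lem:irr} now gives $L_{t_0}=V$, and \eqref{eq:eta} gives $L_t=V_t$ for every $t$.

Hence $P_t$ lies in a translate of $\ker B_t$. Up to a monomial factor, the coordinates of a primitive generator are Casimirs. So the expression $\cL^t$ of $\cL$ in each seed $t$ is constant along leaves.

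\textbf{Step 4: the jets.} Fix a general leaf and an index $k$, and let $t'=\mu_kt_0$. On this leaf both $\cL^{t_0}$ and $\cL^{t'}$ are constant. The function $s=y_k/(1+y_k)$ is not constant on it, because the $k$-th column of $B$ is nonzero. By \eqref{eq:trans}, the line $\gamma_{k,s}\cdot\cL^{t_0}$ is the same for infinitely many $s$, and hence for all $s$. Setting $s=0$ shows that every $\gamma_{k,s}$ fixes $\cL^{t_0}$. Now apply Lemma \ref{lem:gen} to the stabilizer of this line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $Z\subset T\times Q$ be an invariant structure, and let $I\subset\cK\otimes\C[Q]$ be the ideal of its generic fiber. We may assume $I\neq0$. The ring $\C[Q]$ is a union of finite-dimensional $G_r$-submodules. Choose one of them, $W_0$, such that $I_0=I\cap(\cK\otimes W_0)$ generates $I$. For general $y$, the fiber $Z_y$ is the zero set of the subspace $I_0(y)\subset W_0$.

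Let $e=\dim_\cK I_0$. The line $\bigwedge^eI_0$ of sections of $T\times\bigwedge^eW_0$ is invariant under $\phi$. By Proposition \ref{prop:line}, the subspace $I_0(y)$ is constant along leaves and stable under $H_r$ for general $y$. The same is then true of $Z_y$. Since $Z$ is the closure of the union of its general fibers, it is preserved by $T_0\times H_r$. Lemma \ref{lem:ham} completes the proof.
\end{proof}

\section{Conserved quantities from periodic points}\label{sec:theta}

We need two known facts about a matrix $B$ with a reddening sequence. In this situation the $g$-vectors of cluster monomials do not lie in a half-space, so all theta functions are Laurent polynomials \cite[Theorem 0.3, Proposition 0.7]{GHKK}. Their mutation rule is \cite[Proposition 3.6]{GHKK}; see also \cite[Appendix A]{Qin}. In terms of their $F$-polynomials this reads as follows.

\begin{theo}[\cite{GHKK}]\label{thm:theta}
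For every matrix $B$ in a mutation class with a reddening sequence, and every $g\in\Z^n$, there is a polynomial $F_{B,g}$ with constant term $1$, such that
\begin{equation}\label{eq:F}
(1+y_k)^{-[-g_k]_+}F_{B,g}(y)=(1+y_k')^{-[g_k]_+}F_{B',g'}(y')
\end{equation}
whenever $(B',y')=\mu_k(B,y)$ and $Dg'=\mu_k^\trop(Dg)$.
\end{theo}

The second fact concerns skew-symmetric $B$. A reddening sequence defines the Donaldson--Thomas transformation $\sigma$. This is a cluster map that commutes with all cluster maps, and $\sigma^\trop$ equals $-\mathrm{id}$ on an orthant \cite[\S3]{GS}. Since $\sigma$ takes Casimir monomials to Casimir monomials, the last property implies
\begin{equation}\label{eq:DT}
y^\kappa\circ\sigma=y^{-\kappa}\quad\text{and}\quad\langle\kappa,\sigma^\trop(w)\rangle=-\langle\kappa,w\rangle\qquad(\kappa\in\ker B\cap\Z^n,\ w\in\R^n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
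Theorem \ref{thm:A} gives (i)$\Rightarrow$(ii). Suppose that $f$ is conserved by an iterate. The union of the graphs of the finitely many functions $f\circ\phi^i$ is an invariant structure in $T\times\C$. If $\phi$ is maximal, the connected group $T_0$ preserves each graph, so $f$ is a Casimir. This gives (ii)$\Rightarrow$(iii). It remains to construct a conserved Laurent polynomial when (i) fails.

Suppose that $g_1,\dots,g_p,m\in\Z^n$ satisfy $\sum g_i=Bm$, and put
\begin{equation}\label{eq:f}
f=y^m\prod_iF_{B,g_i}(y).
\end{equation}
Mutate at $k$. By \eqref{eq:mut} and \eqref{eq:F},
\[
y^m=y'^{\,M_+^{\mathsf T}m}(1+y_k)^{(Bm)_k},\qquad F_{B,g}(y)=y_k'^{\,-[g_k]_+}(1+y_k)^{-g_k}F_{B',g'}(y').
\]
The powers of $1+y_k$ cancel in $f$. So $f=y'^{m'}\prod F_{B',g_i'}(y')$, where $m'=M_+^{\mathsf T}m-\sum_i[(g_i)_k]_+e_k$ and $e_k$ is the $k$-th basis vector. From \eqref{eq:trop} and $\Omega'e_k=d_k\beta_k$ we get $B'm'=\sum g_i'$. Thus $f$ has the form \eqref{eq:f} in every seed, and is a Laurent polynomial in every seed. If $\phi$ involves no permutation and $\phi^\trop$ fixes each $Dg_i$, it follows that
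\begin{equation}\label{eq:semi}
f\circ\phi=y^\kappa f\qquad\text{for some }\kappa\in\ker B .
\end{equation}

Now suppose that (i) fails. After passing to an iterate and rescaling, $\phi$ involves no permutation and $\phi^\trop$ fixes $Dg$ for some $g\in\Z^n\setminus\{0\}$.

If $B$ is invertible, rescale so that $g\in B\Z^n$, and take $p=1$, $g_1=g$. Then $\kappa=0$, and $\hat f=f$ is conserved.

If $B$ is skew-symmetric, take $D=\mathrm{id}$, $g_1=g$ and $g_2=\sigma^\trop(g)$. Both points are fixed by $\phi^\trop$. By \eqref{eq:DT} their sum lies in $V$, so after rescaling it lies in $B\Z^n$. By \eqref{eq:DT} and \eqref{eq:semi}, the function $\hat f=f\cdot(f\circ\sigma)$ is conserved. It is a Laurent polynomial in every seed.

Finally we check that $\hat f$ is not a Casimir. Choose $k$ with $g_k\neq0$. Passing to the adjacent seed if necessary, we may assume $g_k<0$. Set $y_j=0$ for $j\neq k$ in \eqref{eq:F} and let $y_k\to\infty$. This shows that $F_{B,g}$ contains the monomial $y_k^{|g_k|}$. It also contains $1$, and it divides $\hat f$. Since $e_k\notin\ker B$, the Newton polytope of $\hat f$ is not contained in $\ker B$.
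\end{proof}

\section{Further dynamical consequences}\label{sec:cons}

We use the following observation repeatedly. Suppose that an irreducible structure $Z$ has a Zariski dense subset which $\phi$ maps into $Z$. Then $Z$ is invariant, because the lift of $\phi$ is an isomorphism over an open subset of $T$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) A distribution is a structure in $T\times\C^n$. Its general fiber is a subspace stable under the maps $u\mapsto u+u_k\beta_k$, which belong to $H_1$. By Lemma \ref{lem:irr} it contains $V$. For a fibration, apply this to the tangent spaces of the fibers.

(ii) Let $Q=\cO/\fm^{r+1}$, and let $Z$ be the Zariski closure of the graph of $j^rf$. It is irreducible because $U$ is connected, and it is invariant. Consider a point where $X_f\neq0$. In suitable analytic coordinates $X_f=\partial/\partial u_1$. By integration, every element of $\fm$ equals $\{h,f\}$ for some $h\in\fm^2$. So the $H_r$-orbit of $j^rf$ is dense among the jets with the same constant term.

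It follows that $Z=Z_0\times(\fm/\fm^{r+1})$, where $Z_0\subset T\times\C$ is the closure of the graph of $f$. The variety $Z_0$ is preserved by $T_0$. If its general fibers were finite, $f$ would be locally constant on leaves. Hence $Z=T\times Q$ for every $r$, which is the assertion.

(iii) Let $Q$ be the affine space of $r$-jets of curves $(\C,0)\to(\C^n,0)$, and let $Z$ be the Zariski closure of the set of jets of $y(z)$. It is irreducible and invariant, and it dominates $T$ by hypothesis. Let $c$ be the germ of the curve at a point where it is immersed. The tangent space to the $H_r$-orbit of $j^rc$ consists of the jets of $X_h\circ c$, $h\in\fm^2$.

Choose analytic coordinates in which $c(z)=(z,0,\dots,0)$. Any covector field $\sum a_i(z)\,du_i$ along $c$ that vanishes at $0$ equals $dh\circ c$ for
\[
h=\int_0^{u_1}a_1+\sum_{i\geq2}a_i(u_1)u_i\in\fm^2 .
\]
Since the bracket is nondegenerate, the orbit is open in $Q$. As $T_0=T$, we obtain $Z=T\times Q$.
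\end{proof}

\begin{rem}\label{rem:exist}
Let $p,q\geq2$ and $pq>4$. Near the superattracting point found in \cite{GKQR}, the map $\mu_{p,q}$ is a contracting rigid germ. By \cite{Fav} it is conjugate to a monomial map, whose matrix lies in $\mathrm{SL}_2(\Z)$. This matrix preserves a quadratic form in the logarithms of the new coordinates. That form is an analytic conserved quantity to which Theorem \ref{thm:C}(ii) applies.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:D}]
In both parts we construct invariant structures of bounded dimension that contain $H_r$-orbits of unbounded dimension. For a linear form $\ell$ and $p\in x\C[x]$, the vector field $p(\ell)X_\ell$ is Hamiltonian, with Hamiltonian in $\fm^2$.

(i) Suppose that the general fiber of $Z\to Y$ has dimension strictly between $0$ and $n$. At a general $z\in Z$, the fiber is a smooth germ in $T$. Let $I_z\subset\cO$ be its ideal in logarithmic coordinates. The image of $I_z$ in $\cO/\fm^{r+1}$ has a constant dimension $e$, and determines a line in $Q=\bigwedge^e(\cO/\fm^{r+1})$ that depends rationally on $z$. The closure of the union of these lines is an irreducible structure $Z_r\subset T\times Q$ with $\dim Z_r\leq\dim Z+1$. It is invariant, since $\phi$ takes the fiber germ at $z$ to the fiber germ at $(\psi\times\phi)(z)$.

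Choose $\ell$ so that $\ell$ is nonzero on the tangent space of the germ and $X_\ell$ is not tangent to the germ. This is possible because $\ell\mapsto X_\ell$ is an isomorphism. Pick $f\in I_z$ with $(X_\ell f)(0)\neq0$. If $p(\ell)X_\ell$ preserves $I_z+\fm^{r+1}$, then $p(\ell)X_\ell f$ vanishes to order $r+1$ on the germ, so $x^{r+1}$ divides $p$. The $H_r$-orbit of our line thus has dimension at least $r$. It lies in $Z_r$ by maximality, which is impossible for large $r$.

(ii) We use induction on $N$, the case $N=2$ being trivial. Suppose $N\geq3$ and $Z\neq T^N$. By induction, $Z$ dominates each product of $N-1$ factors. By (i), each of these projections is generically finite. Near a general point $z=(z_1,\dots,z_N)$, the variety $Z$ is therefore a graph $z_N=\Psi(z_1,\dots,z_{N-1})$, with the partial differentials $\partial_1\Psi$ and $\partial_2\Psi$ invertible. For a nonzero tangent vector $\xi$ at $z_2$, define a germ of vector field at $z_1$ by
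\[
\Xi_{z,\xi}(x)=\partial_1\Psi(x,z_2,\dots,z_{N-1})^{-1}\,\partial_2\Psi(x,z_2,\dots,z_{N-1})\,\xi .
\]
It does not vanish at $z_1$, and its $r$-jet depends rationally on $(z,\xi)$. The construction commutes with $\phi$. So the closure of the set of these jets is an invariant structure of dimension at most $\dim Z+n$. Here $Q$ is the space of $r$-jets of vector fields, a representation of $G_{r+1}$.

Write $\Xi=\Xi_{z,\xi}$, and choose $\ell$ with $\ell(\Xi(0))\neq0$. If $p$ vanishes to order exactly $j\geq1$, then
\[
[\Xi,p(\ell)X_\ell]=p'(\ell)\,\Xi(\ell)\,X_\ell+p(\ell)[\Xi,X_\ell]
\]
vanishes to order exactly $j-1$. The $H_{r+1}$-orbit of $j^r\Xi$ thus has dimension at least $r+1$. For large $r$ this contradicts maximality.
\end{proof}

\section{Aperiodic maps}\label{sec:ex}

\subsection{Coxeter maps.}
Suppose that $b_{ij}\leq0$ for $i<j$. Then $\phi=\mu_n\circ\dots\circ\mu_1$ is a cluster map. Let $A$ be the generalized Cartan matrix with off-diagonal entries $A_{kj}=-|b_{jk}|$. For $n=2$ we recover $\mu_{p,q}$ through Remark \ref{rem:x}, and $A$ has indefinite type exactly when $pq>4$.

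\begin{propo}\label{prop:cox}
If $A$ has indefinite type, then $\phi$ is aperiodic.
\end{propo}

\begin{proof}
When we mutate at $k$, the $k$-th row of the current matrix is nonpositive. So $w_k$ changes sign, and each other $w_j$ increases by $|b_{kj}|[w_k]_+$. Along an orbit, let $z_k(N)$ be the value of $w_k$ just before the $N$-th mutation at $k$. Then
\[
z_k(N)+z_k(N+1)=\sum_{j>k}|b_{jk}|\,[z_j(N)]_++\sum_{j<k}|b_{jk}|\,[z_j(N+1)]_+ .
\]
If the orbit is periodic, let $z_k^\pm$ be the sum of $[\pm z_k(N)]_+$ over a period. Summing the equations gives $Az^+=2z^-\geq0$. In indefinite type, $z^+\geq0$ and $Az^+\geq0$ force $z^+=0$ \cite[Theorem 4.3]{Kac}. Then $z^-=0$ as well, and the orbit is zero.
\end{proof}

\subsection{Pseudo-Anosov mapping classes.}
Choose an ideal triangulation of $\Sigma$ in which every puncture has valence at least three. No arrows cancel in the Fock--Goncharov quiver of such a triangulation, and the quiver is connected. Give $\Sigma$ a complete hyperbolic metric of finite area, and let $\cC\subset\partial\mathbb H^2$ be the dense set of lifts of the punctures.

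A unipotent upper triangular matrix is \emph{totally positive} if it is a product of elementary matrices $1+cE_{i,i+1}$, $c>0$, along a reduced word of the longest permutation. We use the following facts from \cite[\S\S5--10]{FG}; see also \cite{GS}.
\begin{itemize}
\item Mapping classes act on the coordinates $y$ by cluster maps.
\item A point with positive coordinates determines, rationally in $y$, an equivariant map from $\cC$ to the flags in $\R^m$. Each coordinate is an invariant of at most four of these flags. It is continuous and positive on positive configurations.
\item This map is positive, in the following sense. Fix $\infty\in\cC$, which orders $\cC\setminus\{\infty\}$. In a suitable basis $e_1,\dots,e_m$, the flag at $\infty$ is the standard one, and the flag at $a$ is $U_a$ applied to the opposite flag. Here $U_a$ is unipotent upper triangular, and $u_{ab}=U_a^{-1}U_b$ is totally positive for $a<b$. For finitely many given points, the basis can be scaled so that the parameters $c$ of the consecutive matrices $u_{ab}$ are subtraction-free rational functions of $y$.
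\end{itemize}

Let $\langle a,c\rangle$ be the pairing of a vector spanning the line of the flag at $a$ with a covector defining the hyperplane of the flag at $c$. For cyclically ordered $a,b,c,d\in\cC$ put
\[
\CR(a,b,c,d)=\frac{\langle a,c\rangle\langle b,d\rangle}{\langle b,c\rangle\langle a,d\rangle}.
\]
In the basis above, $\langle a,c\rangle=(U_c^{-1}U_a)_{1m}$ and $\langle a,\infty\rangle=\langle\infty,c\rangle=1$. Let $u\mapsto u^\iota$ be the anti-automorphism that fixes the elementary matrices. It is $u^{-1}$ conjugated by $\mathrm{diag}(1,-1,1,\dots)$. For $a<b<c$ we find
\begin{equation}\label{eq:cr}
\begin{aligned}
\CR(b,c,\infty,a)&=\frac{(u_{ac})_{1m}}{(u_{ab})_{1m}},&\qquad \CR(c,\infty,a,b)&=\frac{(u_{ac})_{1m}}{(u_{bc})_{1m}},\\
\CR(\infty,a,b,c)&=\frac{(u^\iota_{ac})_{1m}}{(u^\iota_{ab})_{1m}},&\qquad \CR(a,b,c,\infty)&=\frac{(u^\iota_{ac})_{1m}}{(u^\iota_{bc})_{1m}}.
\end{aligned}
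\end{equation}
Since $u_{ac}=u_{ab}u_{bc}$ and $\infty$ is arbitrary, every cross-ratio is subtraction-free in $y$ and is at least $1$ at positive points.

Given $w\in\Z^n$, take the point $y_i=\lambda^{w_i}$, where $\lambda$ is a large real parameter, and let $\deg$ denote the degree in $\lambda$. Define
\[
\nu_w([a,b]\times[c,d])=\deg\CR(a,b,c,d)\in\Z_{\geq0}.
\]
We regard $[a,b]\times[c,d]$ as a \emph{box} of oriented geodesics in $\mathbb H^2$. The function $\nu_w$ is invariant under $\pi_1(\Sigma)$. It is additive when either interval is subdivided, by the definition of $\CR$.

\begin{lemma}\label{lem:zero}
If $\nu_w=0$, then $w=0$.
\end{lemma}

\begin{proof}
For an interval $J=[a,b]$ with $a<b$, write $u_J=u_{ab}$ and $\alpha_i(J)=\deg(u_J)_{i,i+1}$. Each $\alpha_i$ is monotone under inclusion. By \eqref{eq:cr}, the numbers $\delta=\deg(u_J)_{1m}$ and $\delta'=\deg(u_J^\iota)_{1m}$ do not depend on $J$.

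An entry $u_{ij}$ of a totally positive unipotent matrix is at most $u_{i,i+1}\cdots u_{j-1,j}$. The corner entry of a product of $m-1$ such matrices is at least the product over $i$ of the $(i,i+1)$ entry of the $i$-th factor. Hence
\begin{itemize}
\item[(a)] $\sum_i\alpha_i(J)\geq\max(\delta,\delta')$ for every $J$;
\item[(b)] $\sum_i\alpha_i(J_i)\leq\delta$ if $J_1<\dots<J_{m-1}$;
\item[(c)] $\sum_i\alpha_i(J_i)\leq\delta'$ if $J_1>\dots>J_{m-1}$.
\end{itemize}

Call $J$ \emph{flat} if each $\alpha_i$ is constant on its subintervals. Every interval contains a flat one: by (a), we may take a subinterval that minimizes the integer $\sum\alpha_i$. If $J$ is flat, then (a)--(c) give $\sum\alpha_i(J)=\delta=\delta'$.

Let $J<J'$ be flat. Apply (b) with $J_1,\dots,J_l$ inside $J$ and the other intervals inside $J'$. This gives $\sum_{i\leq l}\alpha_i(J)\leq\sum_{i\leq l}\alpha_i(J')$, and (c) gives the opposite inequality. Any two flat intervals contain disjoint ones, so $\alpha_i$ has the same value $\bar\alpha_i$ on all flat intervals. For an arbitrary $J$ we have $\alpha_i(J)\geq\bar\alpha_i$ by monotonicity. Applying (b) with $J_i=J$ and the other intervals flat gives $\alpha_i(J)\leq\bar\alpha_i$.

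After rescaling the basis by powers of $\lambda$, we may thus assume that $\alpha_i(J)=0$ for all $i$ and $J$. Each $u_J$ then has a limit as $\lambda\to\infty$. The limit is totally nonnegative, with positive entries just above the diagonal, so it is a product of elementary matrices in which every index occurs. Subdividing $J$, we see that the limit is a product of arbitrarily many such matrices. It is therefore totally positive.

So the flags converge to a positive configuration, and each coordinate $\lambda^{w_i}$ has a finite nonzero limit. Hence $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $\theta$ be pseudo-Anosov, with cluster map $\phi$. Suppose that $\phi^\trop$ has a periodic point $w\in\Z^n\setminus\{0\}$. Replacing $\theta$ by a power, we may assume that $w$ is fixed. A lift $\tilde\theta$ acts on $\partial\mathbb H^2$ and preserves $\cC$. Composition with $\phi$ permutes the cross-ratios according to this action. They are subtraction-free, so their degrees depend only on the degrees of the coordinates. Thus $\nu_w$ is invariant under $\tilde\theta$.

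Call an oriented geodesic an \emph{atom} if $\nu_w$ is positive on every box containing it in its interior. By Lemma \ref{lem:zero}, some box has positive mass. Subdividing it repeatedly gives nested boxes of positive mass that shrink to one geodesic, and this geodesic is an atom. Since $\nu_w$ is additive and takes values in $\Z_{\geq0}$, a box of mass $N$ has at most $N$ atoms in its interior. Consequently only finitely many atoms meet any compact subset of $\mathbb H^2$.

Choose a compact set $C\subset\mathbb H^2$ whose image contains the complement of disjoint horoball neighborhoods of the cusps. Every geodesic has a translate that meets $C$. So there are finitely many $\pi_1(\Sigma)$-orbits of atoms, and some lift of a power of $\theta$ fixes an atom $\ell$. Let $\Theta$ be the automorphism of $\pi_1(\Sigma)$ induced by this lift. There are two cases.
\begin{itemize}
\item If both endpoints of $\ell$ are in $\cC$, then $\Theta$ fixes their parabolic stabilizers elementwise, because it preserves orientation. The group they generate contains a hyperbolic element.
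\item Otherwise $\gamma\ell$ meets $C$ for infinitely many $\gamma\in\pi_1(\Sigma)$. Only finitely many atoms meet $C$, so the stabilizer of $\ell$ is infinite cyclic, generated by a hyperbolic element. Since the lift fixes both endpoints of $\ell$, the automorphism $\Theta$ fixes this generator.
\end{itemize}
In both cases a power of $\theta$ preserves the free homotopy class of a nontrivial, non-peripheral closed curve. A pseudo-Anosov class preserves no such class \cite{FLP}. This contradiction shows that $\phi$ is aperiodic. The remaining assertions follow from Theorems \ref{thm:A} and \ref{thm:C}(i).
\end{proof}

\end{document}
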